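\documentclass[10pt,leqno]{amsart}
\usepackage[letterpaper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\renewcommand{\AA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\kk}{\mathbf k}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
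\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rt}{Rt}

\title[Categorical reconstruction of surfaces]{Categorical reconstruction of surfaces with $p_g=q=0$: gluing objects and versal families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that every smooth complex projective surface with $p_g=q=0$ is determined up to isomorphism by the right orthogonal to its structure sheaf, regarded as a $\C$-linear triangulated category. Lin, Rampazzo, and Zhang obtained this conclusion for enhanced equivalences and del Pezzo surfaces of degree at most four. Our theorem needs no positivity, minimality, or genericity assumption. It covers all surfaces whose structure sheaf is exceptional, including some that are not determined by their derived categories. For non-rational surfaces we recover the object along which the structure sheaf is glued. For rational surfaces we deform the equivalence to a very general surface and control the specialization of the resulting isomorphism in codimensions one and two.
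\end{abstract}
\maketitle

\section{Introduction}

\subsection{Reconstruction without the Fano hypothesis}
Let $X$ be a smooth complex projective variety with $H^i(X,\OO_X)=0$ for $i>0$. Then $\OO_X$ is exceptional, and there is a semiorthogonal decomposition
\begin{equation}\label{eq:sod}
\Db(X)=\langle\AA_X,\OO_X\rangle,\qquad \AA_X=\{F\mid\RG(X,F)=0\}.
\end{equation}
A conjecture of Perry predicts that a Fano variety is determined by the enhanced category $\AA_X$. Lin, Rampazzo, and Zhang \cite[Theorem 1.2]{LRZ26} proved this for pairs of del Pezzo surfaces of degree at most four, by extracting the anticanonical equations from the Hochschild--Serre algebra.

For a surface $S$, the decomposition \eqref{eq:sod} requires only $p_g=q=0$. This condition holds for all rational surfaces, for Enriques and Dolgachev surfaces, for many surfaces of general type, and for their blow-ups. Most of these have no anticanonical model. The reconstruction theorem of Bondal and Orlov \cite{BO01} does not extend to this class either: there are non-isomorphic rational elliptic surfaces with equivalent derived categories \cite{Ueh04}. We show that $\AA_S$ nevertheless determines $S$ in every case.

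\subsection{Main results}
Our main theorem is proved in Section~\ref{subsec:proof}.

\begin{theorem}\label{thm:main}
Let $S$ and $S'$ be smooth complex projective surfaces with $p_g=q=0$. If there is a $\C$-linear exact equivalence $\AA_S\simeq\AA_{S'}$, then $S\cong S'$.
\end{theorem}

The proof distinguishes cases according to the vanishing condition
\begin{equation}\label{eq:V}
H^0(S,\omega_S^{-m})=0\quad\text{for all }m>0.\tag{V}
\end{equation}
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
surface & recovered datum & section\\\midrule
satisfies \eqref{eq:V}, or is Enriques & the pair $(\Db(S),\OO_S)$ & \ref{sec:gluing}\\
$\PP^2$ or a Hirzebruch surface & $h^1(T_S)$ and the Serre action on $K_0(\AA_S)$ & \ref{subsec:proof}\\
rational with $K_S^2\leq7$ & the generic fiber of a versal family, then its closed fiber & \ref{sec:deform}, \ref{sec:special}\\
\bottomrule
\end{tabular}
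\end{center}
The first row rests on the following extension statement, proved in Section~\ref{subsec:extend}. It is also an input for the third row.

\begin{theorem}\label{thm:extend}
In the setting of Theorem~\ref{thm:main}, suppose that $S$ is not rational or satisfies \eqref{eq:V}. After composition with a shift and a power of the Serre functor, every enhanced equivalence $\AA_S\simeq\AA_{S'}$ extends to an equivalence $\Db(S)\simeq\Db(S')$ sending $\OO_S$ to $\OO_{S'}$.
\end{theorem}

For the remaining rational surfaces we prove that $S\cong S'$, but we do not claim that the given equivalence extends. These are the surfaces with an effective pluri-anticanonical divisor, which may be reducible or nonreduced. They include all toric, weak del Pezzo, Halphen, and Coble surfaces, and they occupy the second half of the paper.

\begin{remark}
Theorem~\ref{thm:main} covers every surface for which $\OO_S$ is exceptional, and its analogue in dimension three is false. Indeed, the equivalence associated with a threefold flop preserves the structure sheaf \cite{Bri02}, and there are infinitely many non-isomorphic smooth rational threefolds connected by flops \cite{Les15}.
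\end{remark}

\subsection{Outline of the proofs}
The category $\Db(S)$ is obtained by gluing $\OO_S$ to $\AA_S$ along one object $G$. An equivalence supplies a second such object $G'$. Under \eqref{eq:V}, consider morphisms from $G$ to its Serre twists, modulo those that factor through shifts and twists of $G'$. This quotient has polynomial growth. On the other hand, the cohomology classes of the bundles $\omega_S^{-m}$ act on it by derivations, and these force superpolynomial growth unless the quotient is zero. Hence $G$ and $G'$ agree up to shift and twist.

For a rational surface we show that $\HH^2(\AA_S)=H^1(S,T_S)$. An equivalence therefore extends over a base $B$ carrying versal deformations of both surfaces. The generic fibers are very general blow-ups of the plane, and there the equivalence induces an isomorphism. The moduli stack of rational surfaces is not separated, so this isomorphism need not specialize.

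We try to factor the resulting birational map into flops of $(-2)$-curves. The only obstructions are $(-3)$-curves, which appear in codimension two in $B$. In negative degree they are excluded by Theorem~\ref{thm:extend}. In nonnegative degree we compare the theta divisors of two families of anticanonical curves. This excludes the obstructions except in degrees one and two, where the Bertini or Geiser involution removes all of them at once.

\subsection{Comparison with earlier categorical Torelli theorems}
Before \cite{LRZ26}, cubic surfaces were treated by Lin and Zhang \cite{LZ25}. Quartic del Pezzo surfaces were treated by Elagin \cite{Ela26}, over perfect fields of characteristic different from two. More recently, Lin and Zhang \cite{LZ26a} proved Perry's conjecture in dimension at least three under hypotheses on the anticanonical system, for example when it is very ample. They also record that $\AA_X$ has a unique enhancement when $X$ is Fano. All these results assume that $-K$ is ample. For Enriques surfaces, a Torelli theorem for the orthogonal to ten line bundles is proved in \cite{LNSZ21,LSZ22}. Our short argument for Enriques surfaces follows their idea of classifying $3$-spherical objects.

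Several tools come from other work. Deforming an equivalence together with the varieties was suggested in \cite[Remark 5.3]{LNSZ21} and carried out by Lin and Zhang \cite{LZ26b}. We use their deformation theorem. Their specialization step requires a separated moduli space, and Section~\ref{sec:special} replaces it. The kernel expansion in Lemma~\ref{lem:HS} is of the kind used in \cite{Pir24,LZ26a}. Section~\ref{subsec:model} adapts Orlov's description of graded singularity categories \cite{Orl09}. The derivations in Section~\ref{sec:gluing} imitate the action of $\Tor^R(k,k)$ on $\Ext_R(k,k)$ for a commutative local ring; see \cite{Avr98}. The use of Weyl reflections on markings goes back to Nagata \cite{Nag60}, and our treatment in families follows Rains \cite{Rai13}.

\subsection{Organization}
Section 2 contains the categorical preliminaries. Section 3 recovers the gluing object. Section 4 deforms an equivalence between rational surfaces. Section 5 proves the specialization theorem and deduces Theorem~\ref{thm:main}.

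\section{Preliminaries on enhancements, rotation functors, and graded modules}

\subsection{Orthogonals and enhancements}
All surfaces are smooth, connected, and projective over $\C$, with $p_g=q=0$. We write $L=\omega_S^{-1}$, call $d=K_S^2$ the degree, and use primes for data attached to $S'$. The left adjoint $\lambda:\Db(S)\to\AA_S$ of the inclusion is given by the triangle
\[
\RG(F)\otimes\OO_S\longrightarrow F\longrightarrow\lambda F.
\]
The rotation functor and the gluing object are
\[
\tau=\lambda(L\otimes-):\AA_S\to\AA_S,\qquad G=\lambda(\omega_S)[2].
\]
The Serre functor of $\AA_S$ is $\tau^{-1}[2]$, so equivalences commute with $\tau$.

\begin{lemma}\label{lem:enh}
The triangulated category $\AA_S$ has a unique dg enhancement.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the linear category formed by the negative powers of an ample line bundle. Every coherent sheaf is a quotient of a finite sum of its objects, so $\Perf(\mathcal B)\to\Db(S)$ is a Verdier localization up to direct summands. The same is true of its composite with $\lambda$. By \cite{Nee92}, $\AA_S$ is the category of compact objects in a quotient of $\mathrm D(\mathcal B)$ by a subcategory generated by compact objects.

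By \cite[Theorem 2]{LO10}, such a category has a unique enhancement if the images of the objects of $\mathcal B$ have no negative extensions. For $F_1,F_2\in\mathcal B$ we have
\[
\RHom(\lambda F_1,\lambda F_2)=\Cone\bigl(\RHom(F_1,\OO_S)\otimes\RG(F_2)\to\RHom(F_1,F_2)\bigr).
\]
Kodaira vanishing puts $\RG(F_2)$ in degree two, which proves the required vanishing.
\end{proof}

From now on all equivalences are enhanced, and hence given by Fourier--Mukai kernels \cite{Toe07}. They preserve the degree, because Noether's formula gives $\dim\HH_0(\AA_S)=11-d$.

\subsection{Equivalences preserving the structure sheaf}

\begin{lemma}\label{lem:glue}
An equivalence $\Phi:\AA_S\to\AA_{S'}$ with $\Phi(G)\cong G'$ extends to an equivalence $\Db(S)\to\Db(S')$ sending $\OO_S$ to $\OO_{S'}$.
\end{lemma}
\begin{proof}
By Serre duality, $\RHom(\AA_S,\omega_S)=0$. The triangle $G[-1]\to\OO_S\to\omega_S[2]$ therefore shows that $G[-1]$ represents the dg module $\RHom(-,\OO_S)$ on $\AA_S$. The enhanced category $\Db(S)$ is the gluing of $\AA_S$ and $\Db(\C)$ along this module \cite[Section 4]{KL15}.
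\end{proof}

\begin{proposition}\label{prop:FM}
Let $\Psi:\Db(S)\to\Db(S')$ be an equivalence with $\Psi(\OO_S)\cong\OO_{S'}$.
\begin{enumerate}
\item Suppose $d\neq0$. There is an isomorphism $\gamma:S\to S'$ such that $\Psi(\OO_x)\cong\OO_{\gamma(x)}$ for general $x\in S$, and also for general $x$ on any integral curve $C$ with $K_S\cdot C\neq0$.
\item If $S$ is not rational, then $S\cong S'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $Z$ be the normalization of a component of the support of the kernel, with projections $p$ and $q$. Then $p^*K_S\equiv q^*K_{S'}$ \cite[Section 6.1]{Huy06}. Let $H$ be ample on $S$. If $q$ is dominant, then $(q^*K_{S'})^2(p^*H)^{\dim Z-2}\neq0$. This forces $\dim Z=2$ and makes $p$ dominant. The same holds with the factors exchanged.

Consequently, a component with positive-dimensional fibers over a curve $C\subset S$ is a product $C\times C'$, and then $K_S\cdot C=0$. For the points $x$ in the statement, $\Psi(\OO_x)$ thus has finite support. It is a shifted point sheaf by \cite[Lemma 4.5]{Huy06}, and the shift is zero because $\Psi$ preserves $\RG$. We obtain a birational map whose graph satisfies $p^*K_S\equiv q^*K_{S'}$. A map of smooth surfaces with this property is an isomorphism.

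(2) By the classification of Fourier--Mukai partners \cite{BM01,Kaw02}, only minimal elliptic surfaces of Kodaira dimension one need consideration. In that case, for general $x$, the object $\Psi(\OO_x)$ is a shift of a stable bundle of some degree $b$ on a smooth fiber, and $S$ is the relative Picard scheme $J_{S'}(b)$ \cite[Proposition 4.4 and its proof]{BM01}. Since $\chi(\Psi(\OO_x))=1$, we have $b=\pm1$. Finally, $J_{S'}(\pm1)\cong S'$.
\end{proof}

\subsection{Two pieces of the Hochschild--Serre algebra}

\begin{lemma}\label{lem:HS}
\leavevmode
\begin{enumerate}
\item Restriction of the Hochschild--Kostant--Rosenberg summands gives isomorphisms
\[H^i(\OO_S)\oplus H^{i-1}(T_S)\xrightarrow{\sim}\HH^i(\AA_S).\]
\item If $\AA_S\simeq\AA_{S'}$ and $S$ satisfies \eqref{eq:V}, then so does $S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $\lambda$ is $P_0=\Cone(\OO_{S\times S}\to\OO_\Delta)$. Let $P_m$ be the kernel of $\tau^m\lambda$. Since $\RG(P_m)=0$,
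\[\RHom(\id_{\AA_S},\tau^m)=\RHom(P_0,P_m)=\RHom(\OO_\Delta,P_m).\]
The only nonzero sheaf $\mathcal Ext^j(\OO_\Delta,\OO_{S\times S})$ has $j=2$, and it maps isomorphically to $\mathcal Ext^2(\OO_\Delta,\OO_\Delta)=\bigwedge^2T_S$. This proves (1).

Expand the $m+1$ copies of $P_0$ in $P_m$. This gives a triangle $Q_m\to\Delta_*L^m\to P_m$, in which $Q_m$ is an iterated extension of the objects
\[
(L^i\boxtimes L^j)\otimes\RG(L^{m_1})[1]\otimes\cdots\otimes\RG(L^{m_r})[1],
\]
where $i,j,r\geq0$, all $m_k\geq1$, and $i+j+\sum m_k=m$. For a vector bundle $W$ we have $\Ext^{\leq1}(\OO_\Delta,W)=0$. Under \eqref{eq:V}, the displayed objects lie in nonnegative degrees, so $\Hom(\id,\tau^m)=H^0(L^m)=0$ for all $m>0$. Otherwise, take the least $m>0$ with $H^0(L^m)\neq0$. The displayed objects then lie in degrees at least $-1$, so $H^0(L^m)$ injects into $\Hom(\id,\tau^m)$. This proves (2).
\end{proof}

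\subsection{The anticanonical dg algebra}\label{subsec:model}
Use the Dolbeault enhancement of $\Db(S)$, and put
\[
\Gamma_*F=\bigoplus_{m\in\Z}A^{0,\bullet}(F\otimes L^m),\qquad R=\Gamma_{\geq0}\OO_S.
\]
The index $m$ is called the weight. The algebra $R$ is a graded-commutative dg algebra; we replace its weight-zero part by the quasi-isomorphic subalgebra $\C$.

Consider triples $M=(F,\Lambda,\phi)$, where $F\in\Db(S)$, $\Lambda$ is a weight-graded dg $R$-module, and $\phi:\Lambda\to\Gamma_*F$ is a morphism. We require that each $\Lambda_j$ have finite-dimensional cohomology, that $\Lambda_j$ be acyclic for $j\ll0$, and that $\phi_j$ be a quasi-isomorphism for $j\gg0$. Modules are replaced by semifree resolutions. Morphism complexes are the homotopy fiber products
\[
\RHom(F_1,F_2)\times_{\RHom_R(\Lambda_1,\Gamma_*F_2)}\RHom_R(\Lambda_1,\Lambda_2).
\]
Let $\cE$ be the resulting pretriangulated category. Its twist $(1)$ tensors $F$ with $L$ and shifts the weights of $\Lambda$. We write $\Gamma_{\geq a}F$ for $(F,\Gamma_{\geq a}F)$, $R$ for $\Gamma_{\geq0}\OO_S$, and $\kk$ for $(0,\C)$. Let $\cP$ be generated by all $R(-j)$, and let $\cP_{\geq1}$ and $\cP_{\leq0}$ be generated by those with $j\geq1$ and $j\leq0$.

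\begin{lemma}\label{lem:model}
There is a semiorthogonal decomposition
\begin{equation}\label{eq:orlov}
\cE=\langle\cP_{\geq1},\ \Gamma_{\geq1}\AA_S,\ \cP_{\leq0}\rangle.
\end{equation}
It gives an equivalence $\cE/\cP\simeq\AA_S$ under which $(1)$ becomes $\tau$ and $\kk$ becomes $G$. For every $m$ there is a triangle
\begin{equation}\label{eq:ExtG}
\RHom_R(\kk,\kk(m))\longrightarrow\RHom(G,\tau^mG)\longrightarrow(\kk\otimes^{\mathbf L}_R\kk)_{m+1}[-2].
\end{equation}
In particular, $\Ext^*(G,G)=\C\oplus H^*(L)[-1]$.
\end{lemma}
\begin{proof}
If the module of $M=(F,\Lambda,\phi)$ lies in weights at least $a$, then $\RHom(M,\Gamma_{\geq a}F_2)=\RHom(F,F_2)$. In particular, $\Gamma_{\geq1}$ is fully faithful. Serre duality identifies $\Gamma_*\OO_S/R$ with $R^*(1)[-2]$. Hence, for every $M$,
\begin{equation}\label{eq:twoHoms}
\RHom(R(-j),M)=\Lambda_j,\qquad \RHom(M,R(-j))=(\Cone\phi_{j-1})^*[-2].
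\end{equation}
These formulas give semiorthogonality.

To prove generation, mutate $M$ to the left through the objects $R(-j)$, $j\leq0$, in increasing order of $j$. Finitely many steps make $\Lambda_{\leq0}$ acyclic. Then mutate to the right through $R(-j)$, $j\geq1$, in decreasing order. This makes $\phi_{\geq0}$ a quasi-isomorphism without changing $\Lambda_{\leq0}$. The result lies in $\Gamma_{\geq1}\AA_S$.

The image of $\Gamma_{\geq0}F$ in $\AA_S$ is $\lambda F$. The equality $(\Gamma_{\geq1}F)(1)=\Gamma_{\geq0}(F\otimes L)$ and the triangle $R(-1)\to\Gamma_{\geq0}\omega_S\to\kk[-2]$ thus identify $\tau$ and $G$. Finally, morphisms in a dg quotient \cite{Dri04} are computed by the cone of
\[\RHom(\cP,M_2)\otimes^{\mathbf L}_{\cP}\RHom(M_1,\cP)\longrightarrow\RHom(M_1,M_2).\]
By \eqref{eq:twoHoms}, $\RHom(\kk,R(-j))$ is $\C[-3]$ for $j=1$ and zero otherwise. This gives \eqref{eq:ExtG}.
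\end{proof}

\section{Reconstruction of the gluing object}\label{sec:gluing}
By the classification of surfaces, a surface that fails \eqref{eq:V} is rational or is a minimal Enriques surface. Until Section~\ref{subsec:extend} we assume \eqref{eq:V}. The space $U=\bigoplus_{m>0}H^*(L^m)$ then lies in degrees one and two. Put $p=1$ if $U^1\neq0$, and $p=2$ otherwise. The bar complex and \eqref{eq:ExtG} give
\begin{equation}\label{eq:gap}
\Hom(G,\tau^mG[i])=0\qquad(m>0,\ i\leq p).
\end{equation}

\subsection{The Koszul dual algebra}

\begin{lemma}\label{lem:free}
We have $H^p(L^m)\neq0$ for all $m\gg0$. As an associative dg algebra, $R$ is quasi-isomorphic to the square-zero extension $\C\oplus U$.
\end{lemma}
\begin{proof}
Riemann--Roch gives
\[h^1(L^m)=h^0(\omega_S^{m+1})-1-\tbinom{m+1}{2}d.\]
If $S$ is minimal of general type, then $U^1=0$ and $h^2(L^m)>0$. In every other case the right side tends to infinity. Indeed, $S$ is then rational with $d<0$, or non-minimal of nonnegative Kodaira dimension, or minimal of Kodaira dimension one.

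In a minimal $A_\infty$ model of $R$, the only possible operations on $U$ are the maps $m_k:(U^1)^{\otimes k}\to U^2$. If $S$ is rational, then $U^2=0$. Otherwise let $\rho:S\to\bar S$ be the minimal model, with anticanonical dg algebra $\bar R$. The inclusion $L\subset\rho^*\bar L$ gives an $A_\infty$ morphism $R\to\bar R$. It is an isomorphism on $H^2$, by the birational invariance of plurigenera. The equations of an $A_\infty$ morphism and induction on $k$ reduce us to showing that all operations vanish on $H^1(\bar R)$.

If $\bar S$ is Enriques or of general type, then $H^1(\bar R)=0$. In the remaining case there is an elliptic fibration $f:\bar S\to\PP^1$ with multiple fibers $n_iF_i$. For $m>0$, write
\[\bar L^m=f^*\OO(a)\otimes\OO\bigl(\textstyle\sum b_iF_i\bigr),\qquad a<0,\quad0\leq b_i<n_i.\]
The bundles $\OO_{F_i}(jF_i)$ are acyclic for $0<j<n_i$. Therefore $R^1f_*\bar L^m=\OO(a-1)$, which has no sections. Thus the algebra map $\bigoplus_{m\geq0}\RG(\PP^1,f_*\bar L^m)\to\bar R$ is surjective on $H^1$. Its source has no $H^2$, and the same induction proves the vanishing.
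\end{proof}

It follows that $E=\bigoplus_j\Ext^*_R(\kk,\kk(j))$ is the free associative algebra on $U^*[-1]$. Choosing cocycles for its generators shows that the corresponding endomorphism dg algebra is formal.

\subsection{Morphisms factoring through the gluing object}

\begin{lemma}\label{lem:poly}
Let $F\in\AA_S$. The quotient of $\Ext^*(F,\tau^{-J}F)$ by the morphisms that factor through finite sums of objects $\tau^aG[i]$ has dimension $O(J^6)$ as $J\to\infty$.
\end{lemma}
\begin{proof}
Put $N=\Gamma_{\geq1}F$. By \eqref{eq:orlov}, $\RHom(F,\tau^{-J}F)=\RHom_{\cE}(N,N(-J))$. Consider the modules
\[\Lambda_1=\Gamma_{[1,J]}F,\qquad\Lambda_2=\Gamma_{[1,J]}(F\otimes L^{-J}).\]
Their total cohomologies have dimensions $r_1,r_2=O(J^3)$. Applying $\RHom(N,-)$ to $\Lambda_2[-1]\to N(-J)\to\Gamma_{\geq1}(F\otimes L^{-J})$ gives
\[
\RHom_R(\Lambda_1,\Lambda_2)[-1]\longrightarrow\RHom(F,\tau^{-J}F)\longrightarrow\RHom_S(F,F\otimes L^{-J}).
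\]
The last term has dimension $O(J^2)$. It suffices to show that the maps factoring through sums of shifts and twists of $\kk$ have codimension at most $r_1r_2$ in $\Ext^*_R(\Lambda_1,\Lambda_2)$.

Each $\Lambda_i$ is an iterated extension of $r_i$ shifts and twists of $\kk$. Hence the dg $E$-modules
\[X=\bigoplus_j\RHom_R(\kk(j),\Lambda_2),\qquad Y=\bigoplus_j\RHom_R(\Lambda_1,\kk(j))\]
have semifree models of ranks $r_2$ and $r_1$, and $\RHom_R(\Lambda_1,\Lambda_2)$ is the weight-zero part of $X\otimes_EY$. Graded submodules of free $E$-modules are free, so there is a K\"unneth sequence
\[
0\to H(X)\otimes_EH(Y)\to H(X\otimes_EY)\to\Tor_1^E(H(X),H(Y))\to0.
\]
The first term consists of maps that factor as required. Let $B_X,B_Y$ be the submodules of boundaries. They have at most $r_2$ and $r_1$ generators. The modules $X/B_X$ and $Y/B_Y$ differ from $H(X)$ and $H(Y)$ by free summands. The last term is therefore
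\begin{equation}\label{eq:Tor}
\frac{(B_X\otimes_EY)\cap(X\otimes_EB_Y)}{B_X\otimes_EB_Y}.
\end{equation}

A basis of $X\otimes_EY$ consists of strings $xwy$, where $x,y$ are basis elements and $w$ is a word in the generators of $E$. Order the strings of each weight lexicographically, and do the same in $X$ and $Y$. By cancelling leading terms, choose at most $r_2$ homogeneous generators $b_i$ of $B_X$ such that no leading string is a prefix of another. Similarly choose at most $r_1$ generators $c_j$ of $B_Y$ such that no leading string is a suffix of another.

The leading string of an element in the numerator of \eqref{eq:Tor} begins with that of some $b_i$ and ends with that of some $c_j$. If these two parts do not overlap, it is the leading string of an element $b_iwc_j$ of the denominator. All generators of $E$ have negative weight, so each pair $(i,j)$ gives at most one overlapping string of a given weight. Hence \eqref{eq:Tor} has dimension at most $r_1r_2$ in weight zero.
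\end{proof}

\subsection{Derivations and superpolynomial growth}

\begin{proposition}\label{prop:G}
If $S$ satisfies \eqref{eq:V} and $\Phi:\AA_S\to\AA_{S'}$ is an equivalence, then $\Phi(G)\cong\tau^aG'[i]$ for some $a,i\in\Z$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:HS}, $S'$ satisfies \eqref{eq:V}. The assertion is symmetric, so assume $p\leq p'$. Identify the categories by $\Phi$. Let $\mathfrak I$ be the ideal of morphisms factoring through finite sums of objects $\tau^aG'[i]$. Since $\End(G)=\End(G')=\C$, it suffices to prove $\id_G\in\mathfrak I$. Suppose otherwise.

For all $m\geq m_0$, choose a Dolbeault cocycle $u_m$ representing a nonzero class in $H^p(L^m)$. Because $R$ is graded-commutative, multiplication by $u_m$ is a closed natural transformation $\id\to(m)[p]$ on $\cE$. Its cone preserves $\cP$. We obtain an exact endofunctor $\Theta_m$ of $\AA_S$ and functorial triangles
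\[
\tau^mF[p-1]\longrightarrow\Theta_mF\longrightarrow F\xrightarrow{u_m}\tau^mF[p].
\]
By \eqref{eq:gap} on $S'$, these split when $F$ is a shift of a twist of $G'$. Hence $\Theta_m$ preserves $\mathfrak I$. By \eqref{eq:gap} on $S$, they split uniquely when $F$ is a shift of a twist of $G$. For a morphism $g:F_1\to F_2$ between objects of the latter kind, let
\[\partial_mg:F_1\longrightarrow\tau^mF_2[p-1]\]
be the off-diagonal entry of $\Theta_m(g)$. Then $\partial_m$ satisfies the Leibniz rule and preserves $\mathfrak I$.

By Lemma~\ref{lem:free}, there is an $R$-module $M_m$ with cohomology $\kk\oplus\kk(-m)[-p]$ on which $u_m$ acts nontrivially. Let
\[e_m:\kk\longrightarrow\kk(-m)[1-p]\]
be its connecting morphism. The cone of $u_m$ on $M_m$ has two-dimensional cohomology. It would have four-dimensional cohomology if the scalar $\partial_me_m\in\End(\kk)$ were zero. Thus $\partial_me_m\neq0$. For $j<m$, equation \eqref{eq:gap} shows that $\partial_m$ kills all shifts and twists of $e_j$.

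For a finite set $T$ of integers at least $m_0$, let $e_T$ be the composite of the suitably shifted and twisted maps $e_j$, $j\in T$. We start at $G$ and apply the largest index first. These morphisms are linearly independent modulo $\mathfrak I$. Indeed, write a relation as $x+y\circ e_m\in\mathfrak I$, where $x$ and $y$ involve only indices smaller than $m$. Applying $\partial_m$ gives $y\in\mathfrak I$, and then $x\in\mathfrak I$. Induction, starting from $\id_G\notin\mathfrak I$, proves independence.

The subsets of $\{m_0+1,\ldots,m_0+n\}$ now give $2^n$ independent classes in the spaces $\Ext^*(G,\tau^{-J}G)/\mathfrak I$ with $0\leq J\leq n(m_0+n)$. This contradicts Lemma~\ref{lem:poly}, applied on $S'$.
\end{proof}

\subsection{Enriques surfaces and extension of equivalences}\label{subsec:extend}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
By Lemma~\ref{lem:glue} and Proposition~\ref{prop:G}, we may assume that $S$ is a minimal Enriques surface. Then $S'$ also fails \eqref{eq:V}. The class $[\OO_S]-[\omega_S]$ is nonzero and torsion, while the Grothendieck group of a rational surface is free. Hence $S'$ is a minimal Enriques surface too.

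Since $L\cong\omega_S$, the triangle defining $G$ gives $\tau G\cong G[-1]$. By Lemma~\ref{lem:model}, $\Ext^*(G,G)$ lies in degrees zero and three. The object $F=\Phi^{-1}(G')$ has the same two properties. The natural map $F\otimes L^j\to\tau^jF\cong F[-j]$ vanishes for $j\gg0$, and its cone is built from $\OO_S$ and $\omega_S$. These line bundles have no morphisms to each other, and all $\Ext^1$ groups between them vanish. Thus every cohomology sheaf of $F$ is a sum of copies of them.

Because $\RG(F)=0$, the lowest cohomology sheaf is a sum of copies of $\omega_S$, and the highest is a sum of copies of $\OO_S$. If their degrees differ by $\ell$, then $\Ext^{\ell+2}(F,F)$ is a nonzero sum of copies of $\Ext^2(\omega_S,\OO_S)=\C$. Hence $\ell=1$. It follows that $F=\lambda F$ is a shift of a sum of copies of $G$. As $\End(F)=\C$, there is one copy, and Lemma~\ref{lem:glue} applies.
\end{proof}

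\section{Deformation of equivalences between rational surfaces}\label{sec:deform}
In this section $S$ and $S'$ are rational of degree $d\leq7$. Their canonical classes are primitive. For a nonzero proper subdivisor $Z$ of an effective anticanonical divisor, we will use the vanishing
\begin{equation}\label{eq:subdiv}
h^1(\OO_Z)=h^0(K_S+Z)=0.
\end{equation}

\subsection{Numerical normalization}
Let $v\in K_0(\AA_S)$ be the class of the ideal sheaf $I_x$ of a point. Call an equivalence $\Phi$ normalized if $\Phi(v)=v'$.

\begin{lemma}\label{lem:normal}
Every equivalence becomes normalized after composition with a shift and a power of $\tau$. If $d<0$, then $\tau^jv\neq\pm v$ for $j\neq0$.
\end{lemma}
\begin{proof}
Rank and first Chern class identify $K_0(\AA_S)$ with $\Z\oplus\Pic S$. Riemann--Roch gives
\begin{equation}\label{eq:tau}
(\tau-1)(r,c)=(K_S\cdot c-rd,\ -rK_S).
\end{equation}
Since $K_S$ is primitive, the image of $\tau-1$ has basis $v,\tau v$. Put $t=2-d$. On this intrinsic lattice,
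\[
\tau^2-t\tau+1=0,\qquad-\chi(xv+y\tau v,\ xv+y\tau v)=x^2+txy+y^2.
\]
Suppose this form equals one and $|x|\geq|y|>0$. The operator $\tau$ replaces $(x,y)$ by $(-y,x+ty)$, and $|x+ty|=(y^2-1)/|x|<|x|$. If $|y|\geq|x|>0$, use $\tau^{-1}$ instead. By descent, every solution is $\pm\tau^jv$. Finally, if $d<0$, the eigenvalues of $\tau$ on this lattice are not roots of unity.
\end{proof}

\subsection{Very general surfaces of nonnegative degree}
A very general blow-up of the plane is del Pezzo if $d>0$. If $d=0$, it has a smooth anticanonical curve $D$ for which $\Pic S\to\Pic D$ is injective. In particular, $|-mK_S|=\{mD\}$, and no curve is disjoint from $D$. It follows that a very general blow-up satisfies \eqref{eq:V} if $d<0$.

\begin{proposition}\label{prop:generic}
Let $S,S'$ be very general blow-ups of $\PP^2$ with $0\leq d\leq7$, and let $\Phi$ be normalized. There are an isomorphism $\gamma:S\to S'$ and an integer $i$ such that $\Phi(I_x)\cong I_{\gamma(x)}[2i]$ for general $x$.
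\end{proposition}
\begin{proof}
Put $F_x=\Phi(I_x)$. Its self-extensions have dimensions $1,2$ in degrees $0,1$, and vanish otherwise. Let $s'$ define a smooth curve $D'\in|-K_{S'}|$. There is a triangle
\begin{equation}\label{eq:restrict}
\RHom(F_x,F_y\otimes\omega_{S'})\xrightarrow{s'}\RHom(F_x,F_y)\longrightarrow\RHom_{D'}(F_x|_{D'},F_y|_{D'}).
\end{equation}
The middle term equals $\RHom(\OO_x,I_y)[1]$. As $(x,y)$ varies, it forms the complex $I_\Delta\otimes(L\boxtimes\OO_S)[-1]$. By Serre duality, the first term forms $I_\Delta^\vee\otimes(\OO_S\boxtimes L^{-1})[-1]$. Thus the first arrow is a section $\sigma$ of $I_\Delta\otimes^{\mathbf L}I_\Delta\otimes(L\boxtimes L)$, depending linearly on $s'$. The Koszul resolution shows that this complex is a sheaf, with an exact sequence
\begin{equation}\label{eq:II}
0\longrightarrow\Delta_*L\longrightarrow I_\Delta\otimes I_\Delta\otimes(L\boxtimes L)\longrightarrow I_\Delta^2\otimes(L\boxtimes L)\longrightarrow0.
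\end{equation}

The section $\sigma$ is nonzero. Otherwise, since every $N\in\AA_{S'}$ is an integral transform with kernel $\{F_x\}$, the map $s':\RHom(N,N\otimes\omega_{S'})\to\RHom(N,N)$ would always vanish. For the ideal sheaf of a point outside $D'$, its cone would then have dimension six. That cone is $\RG(\OO_{D'})$, of dimension two.

We claim that $\sigma$ lies in $H^0(\Delta_*L)$. If $d\leq1$, then $h^0(L)\leq2$ and the last sheaf in \eqref{eq:II} has no sections. Suppose $d\geq2$ and the claim fails. Then $F_x|_{D'}$ and $F_y|_{D'}$ are orthogonal for general $x,y,s'$. By generic flatness, the cohomology sheaves of $F_x$ and $F_y$ have the same ranks and determinants. Since $|-K_{S'}|$ is free, we may assume that $D'$ contains none of their associated points.

The complex $F_y|_{D'}$ has rank one and degree zero. Orthogonality therefore forces every indecomposable summand of $F_x|_{D'}$ to be a shifted semistable bundle of degree zero. Such a bundle of rank $r$ has at least $r$ independent endomorphisms. By \eqref{eq:restrict}, the sum of the ranks is at most three. Their alternating sum is one, so some cohomology sheaf of $F_x|_{D'}$ is a line bundle. It is the restriction of the determinant of a cohomology sheaf of $F_x$, and hence also occurs in $F_y|_{D'}$. This contradicts orthogonality and proves the claim.

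Thus $\sigma$ is given by a nonzero $s\in H^0(S,L)$, with divisor $D$. For local equations $a,b$ of the diagonal, $\sigma=s\,(a\otimes b-b\otimes a)$. If $x=y\notin D$, the first arrow in \eqref{eq:restrict} therefore has rank two. The self-extensions of $F_x|_{D'}$ then have total dimension two, so $F_x|_{D'}$ is an even shift of a line bundle. After shifting, $F_x$ is a line bundle near $D'$.

Every curve meets $D'$. Hence the torsion of $\mathcal H^0(F_x)$ and all the other cohomology sheaves have finite length. Since $\RG(F_x)=0$, the lowest cohomology sheaf has no sections. Together with $c_1(F_x)=0$, this gives $\mathcal H^{<0}(F_x)=0$ and $\mathcal H^0(F_x)=I_Z$ for a nonempty finite scheme $Z$. On a surface, the spectral sequence for self-extensions gives
\[
\sum_j\dim\Ext^1(\mathcal H^j(F_x),\mathcal H^j(F_x))\leq\dim\Ext^1(F_x,F_x)=2.
\]
Therefore $Z$ is one point, and there are no other cohomology sheaves.

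We obtain an injective morphism $\gamma:S\setminus D\to S'\setminus D'$. Its birational inverse cannot contract the elliptic curve $D'$, so $D$ has a component birational to $D'$. By \eqref{eq:subdiv}, that component is all of $D$. Thus $\gamma$ is an isomorphism in codimension one, and hence an isomorphism.
\end{proof}

\subsection{Versal families}
Let $B$ be the strict henselization of a smooth complex variety at a point, not necessarily closed. A smooth projective family $\pi:\cS\to B$ is called versal if it is pulled back from a family with surjective Kodaira--Spencer maps. This property persists under strict henselization at any $z\in B$. We write $S_z$ for the geometric fiber and $L$ for the relative anticanonical bundle. The algebraic closure of each residue field is isomorphic to $\C$, so the preceding results apply to all geometric fibers.

\begin{proposition}\label{prop:family}
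If $\AA_S\simeq\AA_{S'}$, there are versal families $\pi:\cS\to B$ and $\pi':\cS'\to B$ with closed fibers $S$ and $S'$, and an isomorphism $\gamma$ of their generic fibers, with the following properties.
\begin{enumerate}
\item[(a)] If $d\geq3$, then $\gamma$ identifies $\pi_*L$ with $\pi'_*L'$.
\item[(b)] If $d<0$ and $S_z$ satisfies \eqref{eq:V}, then $\gamma:\cS\dashrightarrow\cS'$ is regular at the generic point of every integral curve $C\subset S_z$ with $K\cdot C\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use \cite[Theorem 1.7(i)]{LZ26b}. It concerns two smooth projective polarized families over smooth varieties, with admissible subcategories whose projection kernels are perfect and commute with base change. Suppose that, at two chosen points, these subcategories have no negative Hochschild cohomology and the Kodaira--Spencer maps surject onto their $\HH^2$. Then an equivalence between them extends to a family of equivalence kernels over a smooth variety mapping smoothly to both bases.

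Rational surfaces have unobstructed algebraic deformations, and Lemma~\ref{lem:HS} verifies the cohomological hypotheses. A normalized equivalence therefore extends to an equivalence $\Phi$ over a common base $B$ of versal families. It is normalized on every fiber. The geometric generic fibers are very general blow-ups of the plane.

Let $\mathcal U_i\subset\cS$ be the locus where $\Phi(I_x)[i]$ is the ideal sheaf of a point. These sets are open and disjoint, so at most one is nonempty. For $d\geq0$, Proposition~\ref{prop:generic} shows that one is nonempty. Suppose $d<0$, and let $S_z$ satisfy \eqref{eq:V}; the generic fiber is an example. By Theorem~\ref{thm:extend} and Proposition~\ref{prop:FM}(1), some $\tau^j\Phi_z[i]$ sends $I_x$ to an ideal sheaf for all $x$ described in that proposition. Lemma~\ref{lem:normal} forces $j=0$. In either case, the family of ideal sheaves defines a morphism $\gamma:\mathcal U_i\to\cS'$ that extends to an isomorphism on the generic fiber. We have also proved (b).

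For (a), let $s'\in\pi'_*L'$ and put $F_x=\Phi(I_x)$. The maps
\[s':\Ext^1(F_x,F_x\otimes\omega)\longrightarrow\Ext^1(F_x,F_x)\]
form a morphism $\Omega_{\cS/B}\to T_{\cS/B}$ on all of $\cS$. Here we use $\Ext^1(I_x,I_x)=T_x$ and Serre duality. For ideal sheaves of points, this construction returns the bivector $s'$ up to sign; it is the one-point case of the Poisson structure in \cite{Bot98}. Hence $\gamma^*s'$ is regular on $\cS$. Applying the same argument to $\Phi^{-1}$ proves (a).
\end{proof}

\section{Specialization in versal families of rational surfaces}\label{sec:special}
The remaining argument is geometric.

\begin{theorem}\label{thm:special}
Let $\cS,\cS'\to B$ be versal families of rational surfaces of degree $d\leq7$. If an isomorphism $\gamma$ of their generic fibers satisfies \textup{(a)} and \textup{(b)} of Proposition~\ref{prop:family}, then their closed fibers are isomorphic.
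\end{theorem}

For $0\leq d\leq2$, no condition is imposed on $\gamma$. We identify the Picard lattices of all fibers of both families by specialization and by $\gamma$. Effectivity is preserved under specialization. A root is a class $\alpha$ with $\alpha^2=-2$ and $K\cdot\alpha=0$. A $(-3)$-class is a class $C$ with $C^2=-3$ and $K\cdot C=1$. By a $(-n)$-curve we mean a smooth rational curve of square $-n$.

\subsection{Markings and reflections}
A marking is a sequence of point blow-ups followed by a ruling,
\[
S=S_m\longrightarrow\cdots\longrightarrow S_0=\FF_{2k+1}\longrightarrow\PP^1,\qquad m=8-d.
\]
It gives a basis $f,e_0,\ldots,e_m$ of $\Pic S$. Here $f$ is the fiber class, $e_0\in\Pic S_0$ satisfies $e_0\cdot f=1$ and $e_0^2=-1$, and $e_1,\ldots,e_m$ are the total exceptional classes. The simple roots are $e_i-e_{i+1}$ for $0\leq i<m$, together with $f-e_1-e_2$ if $m\geq2$. Let $W$ be their Weyl group.

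Markings exist when $d\leq7$, and they extend uniquely from the closed fiber over $B$. Marked surfaces form a smooth stack $\mathcal M$; see \cite{Rai13}. It is a tower of surface fibrations over the stack of odd Hirzebruch surfaces, in which $\FF_{2k+1}$ has codimension $2k$ and deforms to all $\FF_{2j+1}$ with $j<k$. A marked family is versal precisely when its classifying map to $\mathcal M$ is formally smooth.

\begin{lemma}\label{lem:reflection}
Let $\alpha$ be a simple root of a marked versal family $\cS$. One of the following holds.
\begin{enumerate}
\item There is a birational map over $B$ to a marked versal family $\cS^+$ whose basis is obtained by reflection in $\alpha$. The map is an isomorphism away from the $(-2)$-curves of class $\alpha$ in the fibers, and its restriction to each geometric fiber extends to an isomorphism.
\item We have $\alpha=C+e$, where $e$ is effective on the generic fiber and $C$ is a $(-3)$-class effective on the closed fiber, of one of the forms
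\[e_0-f,\qquad e_i-e_{i+1}-e_j,\qquad f-e_1-e_2-e_j.\]
The corresponding configurations have codimension at least two in $\mathcal M$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\alpha=e_0-e_1$ and $k\geq1$, take $C=e_0-f$ and $e=f-e_1$. In the other cases, $\alpha$ is the difference of the exceptional classes of two consecutive blow-ups of a family $\mathcal X$. For $e_0-e_1$, obtain $\mathcal X$ by contracting $e_0$. For $f-e_1-e_2$, obtain it by contracting $f-e_1$ on $S_1$. The root is effective exactly when the second center lies on the first exceptional curve, whose strict transform is then a $(-2)$-curve. If a later center lies on this curve in the closed fiber, let $j$ be the first such index. Then (2) holds with $e=e_j$, and two centers are constrained to lie on a curve.

Otherwise, regard the two centers as a section of the blow-up of $\mathcal X\times_B\mathcal X$ along the diagonal, and apply the transposition. The two double blow-ups are the two small resolutions of the blow-up of the same relative length-two subscheme. They have isomorphic fibers and agree away from the $(-2)$-curves. The later centers avoid these curves, so they can be transported. In the case of $f-e_1-e_2$, finish by replacing the new first exceptional curve with the other component of its fiber. The resulting basis is the reflected one. This operation is an involution of an open substack of $\mathcal M$, so it preserves versality.
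\end{proof}

We call the map in (1) a reflection. It is an isomorphism in codimension one and preserves conditions (a) and (b).

Mark both families. In the basis of $\cS'$, choose a rational class
\begin{equation}\label{eq:H}
H=af+e_0-\sum_{i\geq1}\epsilon_ie_i,\qquad a\gg1\gg\epsilon_1\gg\cdots\gg\epsilon_m>0.
\end{equation}
It is relatively ample on $\cS'$ and positive on the simple roots of $\cS'$. By Nagata's theorem \cite{Nag60}, applied to the generic fiber, the two bases differ by an element $w\in W$. If $w\neq1$, some simple root $\alpha$ of $\cS$ has $H\cdot\alpha<0$, and reflection in it shortens $w$.

We apply Lemma~\ref{lem:reflection} repeatedly and call this process reduction. After finitely many reflections of $\cS$, either the bases agree or we meet an \emph{obstruction}:
\begin{equation}\label{eq:obstruction}
\text{a class $C$ as in Lemma~\ref{lem:reflection}(2) with }H\cdot C<0.
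\end{equation}
If the bases agree and $\gamma$ is an isomorphism in codimension one, then $\gamma$ is an isomorphism. Indeed, a class of the form \eqref{eq:H} can be chosen ample on both families, and $\gamma$ identifies its section algebras.

\subsection{Surfaces with a $(-3)$-curve}

\begin{lemma}\label{lem:structure}
Suppose $d\geq0$. Let $z\in B$ have codimension at most two, and suppose $-K$ is not nef on $S_z$. Then:
\begin{enumerate}
\item $z$ has codimension two, and the only integral curve of positive canonical degree is a $(-3)$-curve $C$;
\item $h^1(S_z,L)=0$, and a general anticanonical divisor is $D=C+M$, where $M\neq C$ is smooth and rational and $C\cdot M=2$;
\item every $(-2)$-curve is disjoint from $D$, and there is none if $d\geq1$;
\item $C$ is the only effective $(-3)$-class.
\end{enumerate}
Every $(-3)$-class effective on the closed fiber arises in this way.
\end{lemma}
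\begin{proof}
Riemann--Roch gives $h^0(L)\geq d+1$. Choose an integral curve $C$ with $K\cdot C>0$, and any $D\in|-K|$. Then $C$ is a proper subdivisor of $D$. By \eqref{eq:subdiv}, all components $Z_i$ of $Z=D_{\mathrm{red}}$ are smooth and rational. We have
\[H^2(T(-Z))^*=H^0(\Omega(K+Z))\subset H^0(\Omega)=0.\]
Since $T|_Z\to\bigoplus N_{Z_i}$ has finite-length cokernel, $H^1(T)\to\bigoplus H^1(N_{Z_i})$ is surjective. All $Z_i$ deform along the closure of $z$. Versality therefore gives
\[\sum_i\max(0,-Z_i^2-1)\leq\operatorname{codim}z\leq2.\]
Thus $C^2=-3$, the codimension is two, and every other component has square at least $-1$. This proves (1). It also proves (3), because when $h^0(L)\geq2$ every $(-2)$-curve lies in some anticanonical divisor.

Put $M=D-C$. Then $M\cdot C=2$, $M^2=d-1$, and $-K\cdot M=d+1$. If $M$ is not nef, it is negative on a $(-1)$-curve $Z_i$ with $Z_i\cdot C\geq2$. By \eqref{eq:subdiv}, $D=C+Z_i$. Hence $d=0$ and (2) holds. If $M$ is nef, then $d\geq1$. On an anticanonical rational surface, a nef class of anticanonical degree at least two is free and has $h^1=0$ \cite[Theorem III.1]{Har97}. Thus $h^0(L)=h^0(M)=d+1$. A general member of $|M|$ is smooth and connected, since $M$ is big or a conic class. This proves (2).

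An effective $(-3)$-class is $C+A$, with $A$ effective and $K\cdot A=0$. The class $P=\frac23C+M$ is nef, and $P^2=d+\frac13>0$. The equality $(C+A)^2=-3$ gives $P\cdot A=A^2/6$. Since $K^\perp$ is negative semidefinite, both sides vanish. The Hodge index theorem gives $A=0$, proving (4).

Finally, an effective $(-3)$-class has $\chi=-1$ and $h^2=0$. Its effective locus is the degeneracy locus of a map $\OO_B^r\to\OO_B^{r+1}$. Each component has codimension at most two, and we take $z$ to be the generic point of one of them.
\end{proof}

For $d\geq0$, let $\cN$ and $\cN'$ be the sets of $(-3)$-classes effective on the two closed fibers. By (3) and the last assertion of the lemma, reflections do not change these sets.

\subsection{Codimension one}

\begin{proposition}\label{prop:codim1}
Over the strict henselization at any codimension-one point of $B$, the map $\gamma$ is a composite of reflections and an isomorphism. In particular, $\gamma:\cS\dashrightarrow\cS'$ is an isomorphism in codimension one.
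\end{proposition}
\begin{proof}
Over this discrete valuation ring, reduction has no obstruction. We may therefore assume that the bases agree.

If $d\geq3$, both closed fibers are weak del Pezzo surfaces, by Lemma~\ref{lem:structure}. The relative anticanonical models embed in $\PP^d$, and the maps to them contract only $(-2)$-curves. By (a), the two models are the closure of the same generic fiber. Hence $\gamma$ is an isomorphism in codimension one, and thus an isomorphism.

If $d\leq2$, both families are iterated blow-ups of $\PP^2$ in at least seven sections. The map $\gamma$ is induced by a projectivity over the fraction field that matches these sections. Codimensions add along the tower defining $\mathcal M$. On each closed fiber, all centers but at most one are therefore generic relative to the preceding centers. We can choose four indices whose points are in linearly general position in both closed fibers. The projectivity is then defined and invertible over the valuation ring, and it lifts to the blow-ups.
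\end{proof}

It remains to exclude \eqref{eq:obstruction} over $B$ itself.

\subsection{Negative degree}

\begin{proposition}\label{prop:negative}
If $d<0$, reduction has no obstruction.
\end{proposition}
\begin{proof}
First, a very general blow-up of $\FF_3$ in $m\geq9$ points satisfies \eqref{eq:V}. By semicontinuity it suffices to give one example with $m=9$. Choose nine points on a smooth plane cubic, three of them on a line, such that the strict transform $D$ of the cubic has non-torsion normal bundle. On their blow-up, $|-nK|=\{nD\}$ for all $n>0$. Blow up a further point of the line, outside $D$. The resulting surface satisfies \eqref{eq:V}. Projection from a center off the line makes the line a section of square $-3$. Contracting fiber components away from this section gives $\FF_3$.

Now let $C$ be an obstruction. If $C=e_0-f$, deform $S_0$ to $\FF_3$ and make all centers general. In the other two cases, keep the two incidence conditions defining $C$ and make all other data general. This gives a blow-up of the plane with two points on one exceptional curve, or with four collinear points. In each case $C$ is a section of a ruling by lines. The surface is again a blow-up of $\FF_3$ away from its negative section $C$, and we can make those centers general.

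By versality, there is thus a point $z\in B$ such that $S_z$ satisfies \eqref{eq:V} and $C$ is an integral curve on $S_z$. By (b), $\gamma$ is regular at the generic point of $C$. Choose a section of a multiple of $H$ on $\cS'$ that does not vanish at its image. By Proposition~\ref{prop:codim1}, it gives a section on $\cS$ that does not vanish identically on $C$. Hence $H\cdot C\geq0$, a contradiction.
\end{proof}

\subsection{Nonnegative degree and theta divisors}

\begin{proposition}\label{prop:theta}
Suppose $0\leq d\leq7$ and $C\in\cN$. Then either $C\in\cN'$, or $d\in\{1,2\}$ and $\frac2dK-C\in\cN'$.
\end{proposition}
\begin{proof}
Replace $B$ by its strict henselization at a generic point $z$ of the effective locus of $C$. Lemma~\ref{lem:structure} applies to $S_z$, and $\dim B=2$. If $-K$ were nef on $S'_z$, reduction for $\gamma^{-1}$ would have no obstruction and would give $S_z\cong S'_z$, which is impossible. Hence the lemma also gives a $(-3)$-curve $C'\subset S'_z$.

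By Proposition~\ref{prop:codim1}, $\pi_*L=\pi'_*L'$. Both sheaves commute with base change, by Lemma~\ref{lem:structure}(2). Choose a section cutting out a general divisor $D_z=C+M$. It is also nonzero on $S'_z$, so it defines flat families of curves $\mathcal D\subset\cS$ and $\mathcal D'\subset\cS'$.

For $y\neq z$ the curve $D_y$ is integral, since a proper subdivisor or its complement would have class $C$. Thus $D_y$ is disjoint from all $(-2)$-curves. By Proposition~\ref{prop:codim1}, $\gamma$ identifies neighborhoods of $\mathcal D$ and $\mathcal D'$ over $B\setminus\{z\}$.

Let $A\in K^\perp$, and suppose that $\OO_{D_z}(A)$ is acyclic. Then $\OO_{D'_y}(A)$ is acyclic for every $y\neq z$. The locus where this fails is cut out by one determinant, so it cannot be the codimension-two point $z$. Thus $\OO_{D'_z}(A)$ is acyclic, and by duality so is $\OO_{D'_z}(-A)$. Restriction to the component $C'$ is surjective on $H^1$. We have proved
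\begin{equation}\label{eq:theta}
A\in K^\perp,\quad H^*(D_z,\OO(A))=0\qquad\Longrightarrow\qquad|A\cdot C'|\leq1.
\end{equation}
A line bundle on $C+M$ is acyclic if it has multidegree $(1,-1)$, or if it is nontrivial of multidegree $(0,0)$.

We claim that some $A_0\in K^\perp$ restricts to a bundle of one of these types. If no $A_0$ has $A_0\cdot C=1$, then unimodularity shows that $C$ is divisible by a prime $\ell$ in $\Pic/\Z K$. The lattice spanned by $K$ and $C$ has discriminant $-(3d+1)$, so $\ell^2$ divides $3d+1$. Thus $\ell=2$ and $d\in\{1,5\}$. Since $C^2$ is odd, $M=2h$ for an integral class $h$. For $d=1$, the values $h^2=0$ and $K\cdot h=-1$ violate the parity in adjunction. For $d=5$, the nef class $h$ has square one and presents $S_z$ as the blow-up of four points on a line, with strict transform $C$. The points are distinct because there are no $(-2)$-curves. The difference $A_0$ of two exceptional curves restricts to the difference of two distinct smooth points of $D_z$, which is nontrivial. This proves the claim.

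For any $A$ orthogonal to $K$ and $C$, the bundle $\OO_{D_z}(A_0+jA)$ is now acyclic for infinitely many $j$. By \eqref{eq:theta}, $A\cdot C'=0$. Hence $C'=aC+bK$ with $a,b$ rational. The equations $K\cdot C'=1$ and $(C')^2=-3$ become
\[a+bd=1,\qquad(a+1)\,b\,(3d+1)=0.\]
Either $C'=C$, or $a=-1$ and $bd=2$. In the latter case $b$ is an integer because $K$ is primitive, so $d\in\{1,2\}$. Specializing $C'$ to the original closed fiber finishes the proof.
\end{proof}

\subsection{Degrees one and two}
Let $\iota$ be the Bertini or Geiser involution of the generic fiber. It acts as $-1$ on $K^\perp$, so $\iota C=\frac2dK-C$. The sum $C+\iota C$ is not effective. Hence each $C\in\cN$ has a well-defined sign: positive if $C\in\cN'$, and negative if $\iota C\in\cN'$.

\begin{lemma}\label{lem:sign}
All elements of $\cN$ have the same sign.
\end{lemma}
\begin{proof}
Let $\Rt(C)$ be the set of roots $\beta$ with $\beta\cdot C=-2$. For such a root, $\beta-C$ is the class of a $(-1)$-curve on the generic fiber. Thus $\beta$ is effective wherever $C$ is. Also $\Rt(\iota C)=-\Rt(C)$. A root and its negative cannot both be effective, so two elements of $\cN$ whose sets $\Rt$ intersect have the same sign.

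Suppose $C_1$ is positive and $C_2$ is negative. Every $\beta\in\Rt(C_1)$ is effective on both closed fibers, so $\beta\cdot C_2\neq\pm2$. The projection of $C_2$ to $K^\perp$ has square $-3-1/d$. The Cauchy--Schwarz inequality then gives $|\beta\cdot C_2|\leq1$. We claim that there are $\beta_1,\beta_2,\beta_3\in\Rt(C_1)$ with
\begin{equation}\label{eq:triple}
\beta_i\cdot\beta_j=-1\quad(i\neq j),\qquad(\beta_1\cdot C_2,\ \beta_2\cdot C_2,\ \beta_3\cdot C_2)=\pm(1,1,-1).
\end{equation}

For $d=1$, use standard coordinates on the $E_8$ lattice. Its vectors of norm four form one Weyl orbit, so we may take the projection of $C_1$ to be $2\varepsilon_0$. Then $\Rt(C_1)=\{\varepsilon_0\pm\varepsilon_i\mid1\leq i\leq7\}$. The projection $(x_0,\ldots,x_7)$ of $C_2$ has norm four and satisfies $|x_0|+|x_i|\leq1$ for $i\geq1$. Hence $x_0=0$ and four other coordinates are $\pm1$. This gives \eqref{eq:triple}.

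For $d=2$, the vectors of norm $7/2$ in the dual of $E_7$ form one Weyl orbit. We may write $C_1=2h-\sum_{i=1}^7E_i$ in a standard plane basis. The seven roots $C_1+E_i$ belong to $\Rt(C_1)$, have pairwise products $-1$, and span $K^\perp\otimes\mathbb Q$. Put $b_i=(C_1+E_i)\cdot C_2\in\{0,\pm1\}$. Inverting their Gram matrix gives
\[\sum b_i^2-\tfrac18\Bigl(\sum b_i\Bigr)^2=\tfrac72.\]
Up to order and sign, the only solution is $(1,1,1,-1,0,0,0)$. This again gives \eqref{eq:triple}.

If necessary, exchange the two families and replace $C_2$ by $\iota C_2$, so that the sign in \eqref{eq:triple} is positive. Then $C_3=C_2+\beta_1$ belongs to $\cN$, and
\[
\beta_3\in\Rt(C_1)\cap\Rt(C_3),\qquad\beta_3-\beta_2\in\Rt(C_2)\cap\Rt(C_3).
\]
Thus $C_3$ has the sign of both $C_1$ and $C_2$, a contradiction.
\end{proof}

\subsection{Proof of categorical Torelli}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
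If $d=0$ or $d\geq3$, Proposition~\ref{prop:theta} gives $\cN\subset\cN'$. If $d\in\{1,2\}$, Lemma~\ref{lem:sign} gives the same inclusion after replacing $\gamma$ by $\iota\gamma$ if necessary. This replacement is allowed, because (a) and (b) are vacuous in these degrees. The inclusion persists under reflections, and $H$ is positive on $\cN'$. Thus reduction has no obstruction when $d\geq0$. Proposition~\ref{prop:negative} gives the same conclusion when $d<0$.

After finitely many reflections the bases therefore agree. By Proposition~\ref{prop:codim1}, $\gamma$ is an isomorphism in codimension one, so it is then an isomorphism. Reflections preserve the isomorphism class of the closed fiber, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:enh}, there is an enhanced equivalence, and the two degrees agree. If either surface is not rational, apply Theorem~\ref{thm:extend} and Proposition~\ref{prop:FM}(2). If both are rational of degree at most seven, apply Proposition~\ref{prop:family} and Theorem~\ref{thm:special}.

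In degree nine both surfaces are $\PP^2$. In degree eight both are Hirzebruch surfaces, and Lemma~\ref{lem:HS} gives
\[\dim\HH^2(\AA_{\FF_n})=\max(n-1,0).\]
It remains to distinguish $\FF_0$ from $\FF_1$. Formula \eqref{eq:tau} holds for these surfaces as well. It shows that the cokernel of $\tau-1$ on $K_0(\AA_S)$ has torsion for $\FF_0$ and is torsion-free for $\FF_1$. This completes the proof.
\end{proof}

\end{document}
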